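\documentclass[a4paper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rec}{\textbf{Recognition}}
\newcommand{\str}{\textbf{Stretchability}}

\title{Rays and Grounded Segments with Small Clique Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cardinal, Felsner, Miltzow, Tompkins and Vogtenhuber proved that recognizing intersection graphs of grounded segments, of rays, and of outer segments is complete for the existential theory of the reals. Their graphs contain arbitrarily large cliques. We show that:
\begin{itemize}
\item all three problems remain $\exists\R$-complete for $K_4$-free, $4$-colorable graphs, even when a $1$-string representation is supplied,
\item every triangle-free intersection graph of monotone grounded $1$-strings is a grounded segment graph, and
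\item recognizing triangle-free grounded segment graphs is in NP.
\end{itemize}
Thus, unless $\mathrm{NP}=\exists\R$, three is exactly the clique number at which the recognition of grounded segment graphs, or equivalently of downward ray graphs, becomes $\exists\R$-complete.
\end{abstract}

\section{Introduction}

Deciding whether a graph is the intersection graph of straight objects in the plane is often as hard as solving polynomial inequalities. The usual proof hides an arrangement of $n$ lines in the graph, and so creates a clique of size $n$. We ask how large the cliques really have to be when all objects are attached to a common line or circle. We use the following classes from~\cite{CFMTV}.

\paragraph*{Grounded and Outer Segment Graphs}
A \emph{grounded segment} has one endpoint, its \emph{base}, on the $x$-axis and otherwise lies above that axis. An \emph{outer segment} has its base on a fixed circle and otherwise lies in the open disk. Their intersection graphs are the \emph{grounded segment graphs} and the \emph{outer segment graphs}.

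\paragraph*{Ray Graphs}
\emph{Ray graphs} are intersection graphs of halflines. For \emph{downward ray graphs}, every halfline must point strictly downward. Cardinal et al.~\cite{CFMTV} proved
\begin{equation}\label{eq:chain}
\text{grounded segments}=\text{downward rays}\subsetneq\text{rays}\subsetneq\text{outer segments}.
\end{equation}

\paragraph*{String Graphs}
Replacing the segments by simple curves, any two of which are disjoint or have one common point where they cross properly, gives \emph{grounded $1$-strings} and \emph{outer $1$-strings}. A representation of either kind is easily converted into one of the other~\cite{CFMTV}. A grounded string is \emph{monotone} if it meets every horizontal line at most once.

\paragraph*{Computational Complexity Questions}
The class $\exists\R$ consists of the problems that reduce in polynomial time to the solvability of polynomial equations and inequalities over the reals. It contains NP. The problem $\rec(\mathcal G)$ asks whether a given graph is in the class $\mathcal G$. The problem $\str(\mathcal G,\mathcal F)$ asks the same, with a representation of type $\mathcal F$ added to the input. The complexity theorem of~\cite{CFMTV} states that the six problems below are $\exists\R$-complete for unrestricted graphs. We strengthen it as follows.

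\begin{theorem}\label{thm:hard}
The following problems are $\exists\R$-complete for $K_4$-free graphs, even if a proper $4$-coloring is given:
\begin{itemize}
\item $\rec(\text{grounded segments})$ and\\ $\str(\text{grounded segments},\text{grounded $1$-strings})$,
\item $\rec(\text{rays})$ and $\str(\text{rays},\text{outer $1$-strings})$,
\item $\rec(\text{outer segments})$ and\\ $\str(\text{outer segments},\text{outer $1$-strings})$.
\end{itemize}
In the first item, the given strings can be required to be monotone.
\end{theorem}

In our reduction, the segments that represent the lines of the arrangement are pairwise disjoint. The orientation of each triple of their supporting lines is tested by a gadget based on Pappus's theorem. The next theorem shows that, for grounded segments, such gadgets need triangles.

\begin{theorem}\label{thm:easy}
Let $G$ be a triangle-free graph on $n$ vertices.
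\begin{enumerate}
\item $G$ is a grounded segment graph if and only if it has a representation by monotone grounded $1$-strings. The bases of the segments can be any points in the same order as the bases of the strings.
\item In that case, $G$ has a downward ray representation whose apices and direction vectors have integer coordinates of $O(n\log n)$ bits.
\end{enumerate}
In particular, $\rec(\text{grounded segments})$ is in \textup{NP} for triangle-free graphs.
\end{theorem}

So the clique bound in Theorem~\ref{thm:hard} is optimal for grounded segments and downward rays, unless $\mathrm{NP}=\exists\R$. For general rays and for outer segments, we leave the triangle-free case open.

\paragraph*{Previous Work and Motivation}
Kratochv\'il and Matou\v{s}ek~\cite{KM94} proved that recognizing segment graphs is $\exists\R$-complete. Schaefer~\cite{S21} extended this to graphs whose maximum degree, and hence clique number, is bounded by a large constant. This is the closest earlier result on restricted inputs that we know of, but it concerns segments that are not grounded. Hoffmann, Miltzow, Weber and Wulf~\cite{HMWW} carried the method of~\cite{CFMTV} over to unit segments and polylines, again with unbounded cliques.

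Among related grounded classes, recognition is NP-complete for outer $1$-string graphs, by Anti\'c, Jel\'inek, Kratochv\'il and Stumpf~\cite{AJKS}. Rusu~\cite{Rusu} proved the same for Stick graphs, a class of bipartite grounded segment graphs with two slopes. Jel\'inek and T\"opfer~\cite{JT} separated several further classes.

Some of our tools are borrowed. Forcing the order of bases by a cycle, and the order of crossings by probes, are ideas of Cardinal et al.~\cite{CFMTV}. Perturbing a Pappus configuration to obtain a strict obstruction goes back to Ringel~\cite{Ringel}, and our hexagon is the Thomsen figure of web geometry. The proof of Theorem~\ref{thm:easy} uses a variant of allowable sequences~\cite{GP}. It is modeled on the fact that the reduced words of a $321$-avoiding permutation differ only by commutations~\cite{BJS}.

\paragraph*{Organization of the Paper}
Section~\ref{sec:prelim} collects notation and elementary geometry. Section~\ref{sec:force} shows how to prescribe crossing orders without creating a $K_4$. Section~\ref{sec:gadgets} builds the two gadgets, and Section~\ref{sec:stretch} assembles them into a proof of Theorem~\ref{thm:hard}. Section~\ref{sec:free}, which is independent of the others, proves Theorem~\ref{thm:easy}.

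\section{Preliminaries}\label{sec:prelim}

Segments are directed away from their bases. The \emph{sides} of a segment $s$, and the distance $d(X,s)$, refer to its supporting line. Segments meet a line \emph{from the same side} if they all meet it and their bases lie strictly on one side of it.

\begin{lemma}\label{lem:cap}
Suppose that pairwise disjoint outer segments meet a line $\ell$ from the same side. Then they meet $\ell$ in the order in which their bases appear on the arc cut off by $\ell$. If three of them, $t_1,t_2,t_3$, have bases in counterclockwise order and $t_2$ is the middle one on $\ell$, then $t_2\cap\ell$ lies strictly right of $t_1$ and strictly left of $t_3$.
\end{lemma}
\begin{proof}
Rotate so that $\ell$ is horizontal and the bases are below it. The parts of the segments below $\ell$ are disjoint chords of the lower cap. Hence their left-to-right order on $\ell$ is the counterclockwise order of their bases on the lower arc. In the second statement this order is $t_1,t_2,t_3$, since $t_3,t_2,t_1$ is the wrong cyclic order. All three segments point upward, and the claim follows.
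\end{proof}

For a directed line $s$, let $f_s(x,y)=Ax+By+C$ vanish on $s$ and be positive on its left. For a triple $t=(t_1,t_2,t_3)$, let $[t]$ be the sign of the determinant whose rows are the three vectors $(A,B,C)$. This sign is invariant under rotations and translations. It is negated if we reflect the plane and also reverse the triple. For upward lines $t_i\colon x=\alpha_i+\sigma_i y$, the rows are $(-1,\sigma_i,\alpha_i)$, so
\begin{equation}\label{eq:det}
[t]=\operatorname{sign}\det\bigl((1,\alpha_i,\sigma_i)\bigr)_{i=1,2,3}.
\end{equation}
We measure $[t]$ by the ratio
\[
\lambda_t(X)=d(X,t_1)/d(X,t_3).
\]
Along a segment that runs transversally from $t_1$ to $t_3$, this ratio increases strictly from $0$ to $\infty$.

\begin{lemma}\label{lem:ratio}
Let $X$ precede $Y$ on $t_2$, and let both points lie strictly right of $t_1$ and strictly left of $t_3$. Then $[t]=\operatorname{sign}(\lambda_t(X)-\lambda_t(Y))$.
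\end{lemma}
\begin{proof}
Take $t_2$ as the upward $y$-axis, so $f_{t_2}=-x$. Write $f_{t_i}(0,y)=B_iy+C_i$ for $i=1,3$. The determinant equals $B_1C_3-B_3C_1$. Between $X$ and $Y$, the function $\lambda_t$ is a positive multiple of $-(B_1y+C_1)/(B_3y+C_3)$, whose derivative has the opposite sign.
\end{proof}

\begin{lemma}\label{lem:hexagon}
Let $V_1,\dots,V_6$ be points, indexed cyclically, no three consecutive ones collinear. Let $e_i$ be the line $V_iV_{i+1}$. Then
\[
\prod_{i=1}^6\frac{d(V_{i-1},e_i)}{d(V_{i+2},e_i)}=1.
\]
\end{lemma}
\begin{proof}
If $E_i$ is the area of the triangle $V_{i-1}V_iV_{i+1}$, then the $i$th factor is $E_i/E_{i+1}$.
\end{proof}

\paragraph*{Schemes}
A \emph{scheme} consists of a graph without isolated vertices, a linear \emph{ground order} of its vertices, and a \emph{list} for every vertex $s$. The list is an ordered partition of the neighborhood $N(s)$ into \emph{classes}. A grounded or outer segment representation of the graph \emph{realizes} the scheme if:
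\begin{itemize}
\item the bases are distinct and appear in the ground order, from left to right or counterclockwise, respectively;
\item no segment has its base on the line of a neighbor; and
\item every segment meets the members of an earlier class of its list strictly before those of a later class.
\end{itemize}
Realizations by grounded $1$-strings are defined by the first and third conditions.

\section{Forcing Lemma}\label{sec:force}

The following lemma lets us work with schemes in place of graphs.

\begin{lemma}[Forcing Lemma]\label{lem:force}
Given a scheme $\Sigma$ with graph $G$, one can construct in polynomial time a graph $G^*$ with the following properties.
\begin{enumerate}
\item If $G$ is $K_4$-free, so is $G^*$. A proper $4$-coloring of $G$ yields one of $G^*$.
\item If $\Sigma$ has a grounded segment realization, then $G^*$ is a grounded segment graph. A realization by monotone grounded $1$-strings yields, in polynomial time, a representation of $G^*$ by such strings.
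\item If $G^*$ is an outer segment graph, then $\Sigma$ has an outer segment realization.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ have $N$ vertices. For a vertex $s$ whose list has $k$ classes, let $A_j$ be the union of the first $j$ classes, so that $A_k=N(s)$. A \emph{block} of $s$ is a sequence of $2k+1$ new vertices with the labels
\[
(s,A_k),\dots,(s,A_1),\quad(s,A_k),\quad(s,A_1),\dots,(s,A_k).
\]
The middle vertex is its \emph{center}. In the ground order, replace every vertex $s$ by $N^2$ consecutive blocks of $s$. Join vertices labeled $(s,A)$ and $(t,B)$ if and only if $t\in A$ and $s\in B$. Call the result $G'$, and let $v_1<\dots<v_m$ be its vertices. To obtain $G^*$, add a cycle $c_1,\dots,c_{4m}$ and the edges $v_ic_{4i-2}$.

\emph{Item 1.} The map $(s,A)\mapsto s$ is a homomorphism from $G'$ to $G$. The cycle vertices lie in no triangle. They have degree at most three, so they can be colored greedily.

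\emph{Item 2.} Extend the segments slightly, so that all intersections are proper crossings. Replace each segment $s$ by very close horizontal translates, one for each vertex in its blocks. Cut a translate labeled $(s,A)$ after the crossings with $A$ and before the remaining crossings. This represents $G'$ in the right order.

Draw $c_1$ on the left and $c_{4m}$ on the right so that they cross and, together with the axis, enclose everything drawn so far. Choose points $z_2<\dots<z_{4m}$ on the axis such that $z_2$ is left of the base of $c_1$, the point $z_{4m}$ is the base of $c_{4m}$, and the base of $v_i$ is in $(z_{4i-2},z_{4i-1})$. For $j=4m-1,\dots,2$ in turn, draw $c_j$ from $(z_j,0)$ to a point slightly right of $z_{j+1}$ and very close to the axis. If $c_j$ is flat enough, it meets exactly those earlier segments whose bases it passes over. This represents $G^*$. The same construction, carried out on the plane graph of crossings, works for monotone strings.

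\emph{Item 3.} Consider an outer segment representation of $G^*$. We first recover the order of the bases. If two disjoint paths of $G^*$ have no edge between them, then the bases of their ends do not alternate on the circle, by the Jordan curve theorem.

Fix $i$, and consider the cyclic sequence $c_4,c_8,\dots,c_{4m}$ with $v_i$ inserted just before $c_{4i}$. Its members are pairwise nonadjacent, so their bases are distinct. Let $x_1,x_2,x_3,x_4$ be any four members, in cyclic order. The cycle supplies disjoint paths from $x_1$ to $x_2$ and from $x_3$ to $x_4$ with no edge between them. The same holds for the pairs $x_2x_3$ and $x_4x_1$. So the alternating pairs of bases must be $x_1x_3$ and $x_2x_4$. Hence the whole sequence appears on the circle in its given order, up to reversal. This holds for every $i$. After a reflection, if needed, the bases of $v_1,\dots,v_m$ are therefore distinct and in counterclockwise order.

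The bases of each block span a closed arc, and these arcs are pairwise disjoint. Choose one block for each vertex of $G$, independently and uniformly at random. For distinct vertices $a,s$, the line of the chosen center of $a$ meets the circle in its base and in one more point. That point is in the chosen arc of $s$ with probability at most $1/N^2$. There are fewer than $N^2$ such pairs. So we can fix a choice in which no line of a chosen center meets the arc of another chosen block.

Identify each vertex of $G$ with its chosen center. These segments represent $G$ and satisfy the first two conditions of a realization. For the third, let $a$ be in an earlier class than $b$ in the list of $s$. Choose $j$ with $a\in A_j$ and $b\notin A_j$. Let $p^-,p^+$ be the two members of the chosen block of $s$ labeled $(s,A_j)$.

All bases of this block lie in one open halfplane $H$ bounded by the line of $b$. The first and last members of the block meet the segment $b$. If $p^-$ or $p^+$ met the line of $b$, then by Lemma~\ref{lem:cap} it would do so between these two points, hence on $b$ itself. This is excluded, so $p^-,p^+\subset H$. The segment $a$ meets $p^-$, $s$ and $p^+$, and by Lemma~\ref{lem:cap} it meets $s$ between the other two. Thus $a\cap s\in H$, which means that $s$ meets $a$ before $b$.
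\end{proof}

\section{Anchors and Tests}\label{sec:gadgets}

An \emph{anchor} fixes the sign of three disjoint segments, but occupies the space around their bases. A \emph{test} uses two anchored triples to fix the sign of a third triple, far from its bases and regardless of the segments between its members. One segment can therefore take part in many tests. Figure~\ref{fig:gadgets} shows the degenerate configurations from which the gadgets arise.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.35,yscale=1,font=\small]
\draw[gray] (-.2,0)--(4.3,0);
\foreach \x/\i in {2/1,3/2,4/3}
  \draw[thick] (\x,0)--(\x,4.4) node[above] {$t_\i$};
\draw (0,0)--(4,4) (0,0)--(3,1) (3,0)--(2,2)
      (4,0)--(2,.6667) (2.6667,0)--(4,4);
\node at (1,1.3) {$p$}; \node at (1.4,.27) {$q$};
\node at (3.6,2.3) {$u$}; \node at (2.4,1.5) {$v$};
\node at (3.5,.35) {$w$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[xscale=1.1,yscale=.7,font=\small]
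\foreach \x/\i in {-1/1,0/2,1.5/3}
  \draw[thick] (\x,-.6)--(\x,5.7) node[above] {$s_\i$};
\draw (0,0)--node[below right] {$g_3$}(1.5,1.5);
\draw (-1,1)--node[pos=.2,above] {$g_2$}(1.5,3.5);
\draw (-1,4)--node[above] {$g_1$}(0,5);
\draw (0,0)--node[below] {$h_1$}(-1,1);
\draw (1.5,1.5)--node[pos=.8,below] {$h_2$}(-1,4);
\draw (1.5,3.5)--node[above right] {$h_3$}(0,5);
\node[below right] at (0,0) {$V_1$}; \node[right] at (1.5,1.5) {$V_2$};
\node[right] at (1.5,3.5) {$V_3$}; \node[above right] at (0,5) {$V_4$};
\node[left] at (-1,4) {$V_5$}; \node[left] at (-1,1) {$V_6$};
\end{tikzpicture}
\caption{An anchor (left) and the center of a test (right), before perturbation.}
\label{fig:gadgets}
\end{figure}

\paragraph*{Anchors}
An \emph{anchor} on $t=(t_1,t_2,t_3)$ has five \emph{helpers} $p,q,u,v,w$. Its ground order is
\[
q<p<t_1<u<v<t_2<t_3<w.
\]
Its edges are given by the following lists, in which every class is a single vertex.
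\[
\begin{array}{r@{\ \ }l@{\qquad\qquad}r@{\ \ }l}
p:&q,\ t_1,\ t_2,\ u,\ t_3 & t_1:&q,\ v,\ p\\
q:&p,\ t_1,\ w,\ v,\ t_2 & t_2:&w,\ u,\ q,\ p\\
u:&w,\ v,\ t_2,\ p,\ t_3 & t_3:&w,\ p,\ u\\
v:&w,\ u,\ q,\ t_1\\
w:&t_3,\ t_2,\ v,\ u,\ q
\end{array}
\]
The only triangles among the helpers are $qvw$ and $uvw$. The vertices $q,u$ are nonadjacent, the $t_i$ are independent, and no $t_i$ is adjacent to both $v$ and $w$. So the anchor is $K_4$-free. The helpers have the proper $3$-coloring $\{q,u\},\{p,v\},\{w\}$.

\begin{lemma}\label{lem:anchor}
Every outer segment realization of an anchor has $[t]=+1$.
\end{lemma}

\begin{proof}
We first locate a quadrilateral in which to compute. The points $q\cap t_1$ and $q\cap t_2$ both follow $p$ on $q$. So they lie on one side of $p$, which we call \emph{below}. By the lists of $t_1$ and $t_2$, the bases of these segments and the point $u\cap t_2$ are below $p$. By the list of $u$, the point $u\cap t_3$ is above $p$. By the list of $t_3$, its base and the point $R=w\cap t_3$ are below $p$. In particular, the $t_i$ meet $p$ from the same side.

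Let $O=p\cap q$ and $P=p\cap t_3$. The triangle $ORP$ lies in the disk. The lines of $t_1$ and $t_2$ cross the interior of its side $OP$. Their parts inside the triangle lie between their bases and $p$, and so belong to the segments $t_1,t_2$. These parts therefore avoid each other and the side $RP\subset t_3$, and they end in the interior of $OR$. Hence $t_1$, $OR$, $t_3$ and $p$ bound a convex quadrilateral $Q$, which $t_2$ traverses from $OR$ to $p$. By Lemma~\ref{lem:cap}, the point $t_2\cap p$, and thus all of $t_2\cap Q$, lies right of $t_1$ and left of $t_3$.

The line of $q$ separates $R$ from $P$. Indeed, by the lists of $w$, $t_2$ and $p$, the path $R,\ w\cap t_2,\ t_2\cap p,\ P$ crosses this line exactly once.

Map $Q$ projectively onto the unit square, with coordinates $(X,Y)$, so that $t_1,t_3,OR,p$ become $X=0$, $X=1$, $Y=0$, $Y=1$. This preserves betweenness within $Q$. On $Q$, the original ratio $\lambda_t$ is a positive multiple of $X/(1-X)$. Since $q$ passes through $O$, it becomes a line $Y=\mu$, with $0<\mu<1$.

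The points $q\cap t_1$, $q\cap t_2$, $R$ and the three points $p\cap t_i$ are in $Q$. By convexity and the lists of $q,p,t_1,w,u$, in that order, so are all other crossings except $O$ and $u\cap t_3$. Each $s\in\{u,v,w,t_2\}$ crosses $p$ or $q$ in $Q$, so its image is not horizontal. Write its line as $X=s(Y)$.

Let $u\cap v=(\xi,\eta)$. The lists of $w$ and $v$ show that $\xi>0$, that $0<\eta<\mu$, and that $v\cap w$ has height less than $\eta$. The list of $q$ gives
\[
0<w(\mu)<v(\mu)<t_2(\mu).
\]
Since $w(0)=1$, we obtain $\xi=v(\eta)>w(\eta)>1-\eta/\mu$, that is,
\[
\mu(1-\xi)<\eta.
\]
By the list of $t_1$, the line $v$ reaches $X=0$ at a height in $(\mu,1)$. Hence $v(0)>\xi/(1-\eta)$. By the list of $p$, we have $u(1)<1$. Consequently,
\[
u(\mu)<\xi+(1-\xi)\frac{\mu-\eta}{1-\eta}
=\frac{\xi+\mu(1-\xi)-\eta}{1-\eta}
<\frac{\xi}{1-\eta}<v(0).
\]

It remains to compare $t_2$ with $u$ and $v$. The lines $u$ and $t_2$ cross below height $\mu$, and $t_2(1)<u(1)$. So $t_2(\mu)<u(\mu)$. Also $v(0)<t_2(0)$. Otherwise the line of $v$ would meet $t_2\cap Q$ at a height in $[0,\mu)$. That point would be in the disk and would precede $v\cap q$, so it would belong to the segment $v$. But $v$ and $t_2$ are disjoint.

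Altogether $t_2(\mu)<u(\mu)<v(0)<t_2(0)$. So $\lambda_t$ decreases along $t_2\cap Q$, and Lemma~\ref{lem:ratio} gives $[t]=+1$.
\end{proof}

\begin{lemma}\label{lem:anchorbuild}
Let $t_1,t_2,t_3$ be upward rays of common slope $1$ or $-1$, with bases $x_1<x_2<x_3$ on the axis. After an arbitrarily small perturbation of these rays, one can add grounded segments $p,q,u,v,w$ that realize an anchor on them. The helpers stay within distance $O(x_3-x_1)$ of the three bases.
\end{lemma}

\begin{proof}
Shear the rays to be vertical, and translate so that $x_3=2x_1$. Put $\mu=1-x_1/x_2$. Start with the following segments:
\[
\begin{array}{ll}
p\text{ from }(0,0)\text{ to }(x_3,x_3),&q\text{ from }(0,0)\text{ to }(x_2,\mu x_2),\\
v\text{ from }(x_2,0)\text{ to }(x_1,x_1),\qquad&w\text{ from }(x_3,0)\text{ to }(x_1,\mu x_1).
\end{array}
\]
Let $u$ run from the axis through $(x_2,\mu x_2)$ to $(x_3,x_3)$. Its slope exceeds $1$, so its base is strictly between $x_2-\mu x_2=x_1$ and $x_2$.

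The segments $v,w$ cross between $t_1$ and $t_2$, below $q$. The segment $u$ passes through this crossing, by Pappus's theorem. To check this directly, put $X=1/x$, $Y=y/x$ and $X_i=1/x_i$. Then $v$ and $w$ have the equations
\[
X-X_2=(X_1-X_2)Y,\qquad \mu(X-X_3)=(X_1-X_3)Y.
\]
Their difference is satisfied by $(X_2,\mu)$ and $(X_3,1)$, and so is the equation of $u$.

The helpers now meet the other objects in the following orders, where brackets indicate a common point:
\[
\begin{array}{ll}
p:\ q,\ [t_1,v],\ t_2,\ [u,t_3];&q:\ p,\ [t_1,w],\ v,\ [t_2,u];\\
v:\ t_2,\ [w,u],\ q,\ [t_1,p];\qquad&w:\ t_3,\ t_2,\ [v,u],\ [q,t_1];\\
u:\ [w,v],\ [t_2,q],\ [p,t_3].
\end{array}
\]
For $p,q,v,w$, the first entry occurs at the base.

Translate the line of $q$ slightly left and the line of $w$ slightly down. Then move the $t_i$ as follows, where intersections refer to supporting lines:
\begin{itemize}
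\item $t_1$ passes just left of $q\cap w$ and just right of $p\cap v$;
\item $t_2$ passes just right of the base of $v$ and just left of $q\cap u$;
\item $t_3$ passes just left of the base of $w$ and just right of $p\cap u$.
\end{itemize}
There are two conditions for each $t_i$, so arbitrarily small changes suffice. Finally, end each helper just after the last crossing in its anchor list. Then $v$ stops before $p$, the segment $q$ stops before $u$, and $w$ stops before $t_1$. The segments $v,t_2$ are disjoint, and the pairs $p,q$ and $w,t_3$ cross just above the axis. The remaining crossings occur in the orders required by the anchor.
\end{proof}

\paragraph*{Tests}
Consider an independent set of vertices, called \emph{rails}, that are consecutive in the ground order. Let $s_1<s_2<s_3$ be three rails. They split the other rails into four intervals $I_0<s_1<I_1<s_2<I_2<s_3<I_3$.

A \emph{test} of $s=(s_1,s_2,s_3)$ consists of an anchor on a new triple $g=(g_1,g_2,g_3)$, placed before all rails, and an anchor on a new triple $h=(h_1,h_2,h_3)$, placed after all rails. Every $g_i$ is joined to every $h_j$, and these six vertices are joined to all rails. Their lists begin with their anchor lists and continue as follows. Braces merge their contents into one class, and empty classes are omitted.
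\[
\begin{array}{r@{\ \ }l}
g_1:&\{I_0,h_1\},\ s_1,\ h_2,\ I_1,\ h_3,\ s_2,\ I_2,\ s_3,\ I_3\\
g_2:&I_0,\ h_1,\ s_1,\ \{I_1,s_2,I_2,h_2\},\ s_3,\ h_3,\ I_3\\
g_3:&I_0,\ s_1,\ I_1,\ s_2,\ h_1,\ I_2,\ h_2,\ s_3,\ \{I_3,h_3\}\\[3pt]
h_1:&I_3,\ s_3,\ I_2,\ g_3,\ s_2,\ I_1,\ s_1,\ g_2,\ \{I_0,g_1\}\\
h_2:&I_3,\ s_3,\ g_3,\ \{I_2,s_2,I_1,g_2\},\ g_1,\ s_1,\ I_0\\
h_3:&\{I_3,g_3\},\ g_2,\ s_3,\ I_2,\ s_2,\ g_1,\ I_1,\ s_1,\ I_0
\end{array}
\]
The tested rails receive the lists
\[
\begin{array}{r@{\ \ }l}
s_1:&g_3,\ h_1,\ g_2,\ g_1,\ h_2,\ h_3\\
s_2:&g_3,\ h_1,\ \{g_2,h_2\},\ h_3,\ g_1\\
s_3:&h_1,\ h_2,\ g_3,\ g_2,\ h_3,\ g_1.
\end{array}
\]
For every other rail, the six new neighbors form a single class.

We name six of the crossings:
\[
\begin{array}{lll}
V_1=h_1\cap g_3,\quad&V_2=g_3\cap s_3,\quad&V_3=s_3\cap h_3,\\
V_4=h_3\cap g_1,&V_5=g_1\cap s_1,&V_6=s_1\cap h_1.
\end{array}
\]
For these points, Lemma~\ref{lem:hexagon} reads
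\begin{equation}\label{eq:hex}
\lambda_s(V_1)\,\lambda_g(V_6)\,\lambda_h(V_2)
=\lambda_s(V_4)\,\lambda_g(V_3)\,\lambda_h(V_5).
\end{equation}

\begin{lemma}\label{lem:test}
Every outer segment realization of a test has $[s]=-1$.
\end{lemma}

\begin{proof}
We first verify the hypothesis of Lemma~\ref{lem:ratio}. Consider any column of this table.
\[
\begin{array}{c|cccccc}
\text{triple }t&s&s&g&g&h&h\\\hline
c&g_3&g_1&s_1&s_3&s_3&s_1\\
z&h_3&h_1&h_3&h_1&g_1&g_3
\end{array}
\]
By the lists, $z$ meets the three $t_i$ all before $c$ or all after $c$. So the points $t_i\cap z$ lie on one side of $c$. Moreover, the three $t_i$ agree on whether they meet $z$ or $c$ first. Hence they meet $c$ from the same side. In the list of $c$, the vertex $t_2$ is between $t_1$ and $t_3$. By Lemma~\ref{lem:cap}, the point $t_2\cap c$ lies right of $t_1$ and left of $t_3$.

Lemma~\ref{lem:anchor} gives $[g]=[h]=+1$. Suppose that $[s]\ge0$. Then
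\begin{align*}
\lambda_s(V_1)&>\lambda_s(s_2\cap g_3)\ge\lambda_s(s_2\cap g_1)>\lambda_s(V_4),\\
\lambda_g(V_6)&>\lambda_g(g_2\cap s_1)>\lambda_g(g_2\cap s_3)>\lambda_g(V_3),\\
\lambda_h(V_2)&>\lambda_h(h_2\cap s_3)>\lambda_h(h_2\cap s_1)>\lambda_h(V_5).
\end{align*}
The middle inequalities follow from Lemma~\ref{lem:ratio}. The outer ones follow, row by row, from these subsequences of the lists:
\[
\begin{array}{ll}
g_3:\ s_1,s_2,h_1,s_3;\qquad&g_1:\ s_1,h_3,s_2,s_3;\\
s_1:\ g_3,h_1,g_2,g_1;&s_3:\ g_3,g_2,h_3,g_1;\\
s_3:\ h_1,h_2,g_3,h_3;&s_1:\ h_1,g_1,h_2,h_3.
\end{array}
\]
The same subsequences show that all distances in~\eqref{eq:hex} are nonzero, so Lemma~\ref{lem:hexagon} applies. The product of the three chains contradicts~\eqref{eq:hex}.
\end{proof}

A \emph{mirrored test} is a test with respect to the reversed ground order. Reflecting the realization shows that a mirrored test of rails $s_1<s_2<s_3$ forces $[s]=+1$.

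\section{Stretchability}\label{sec:stretch}

We reduce from the stretchability of simple arrangements of $x$-monotone pseudolines, which is $\exists\R$-complete by the work of Mn\"ev~\cite{Mnev} and Shor~\cite{Shor}; see also~\cite{M14}. Number the $n\ge3$ pseudolines from top to bottom at the far left. For $i<j<k$, put $\chi(i,j,k)=+1$ if $j$ passes below the crossing of $i$ and $k$, and $\chi(i,j,k)=-1$ otherwise. These signs determine the order of the crossings on every pseudoline. So the arrangement is stretchable if and only if there are lines $y=\alpha_ix+\sigma_i$, with increasing $\alpha_i$, such that
\begin{equation}\label{eq:chi}
\operatorname{sign}\det
\begin{pmatrix}1&\alpha_i&\sigma_i\\1&\alpha_j&\sigma_j\\1&\alpha_k&\sigma_k\end{pmatrix}
=\chi(i,j,k)\qquad\text{for all }i<j<k.
\end{equation}
We add an index $0$, with $\chi(0,j,k)=+1$ for all $0<j<k$. Any solution of~\eqref{eq:chi} extends to this index: take $\alpha_0<\alpha_1$ and $\sigma_0$ large.

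\begin{lemma}\label{lem:vectors}
If $f_0,\dots,f_n\in\R^3$ satisfy $\operatorname{sign}\det(f_i,f_j,f_k)=\chi(i,j,k)$ for all $i<j<k$, then the arrangement is stretchable.
\end{lemma}
\begin{proof}
Apply a linear map of positive determinant so that $f_0=(0,0,1)$. The projections $\bar f_j$ to the first two coordinates satisfy $\det(\bar f_j,\bar f_k)>0$ for $1\le j<k$. So they lie in an open halfplane, in counterclockwise order. After a rotation about $f_0$ and positive scalings, $f_j=(1,\alpha_j,\sigma_j)$ with $\alpha_1<\dots<\alpha_n$. This solves~\eqref{eq:chi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
All six problems are in $\exists\R$ by~\cite{CFMTV}. For hardness, we define a scheme $\Sigma$ with rails $r_0<\dots<r_n$. For each triple $i<j<k$, add a test of $(r_i,r_j,r_k)$ if $\chi(i,j,k)=-1$, and a mirrored test otherwise. Number the tests $1,\dots,m$. The ground order consists of the left anchors of tests $m,\dots,1$, then the rails, then the right anchors of tests $1,\dots,m$. The list of a rail is the concatenation of its lists from tests $1,\dots,m$. New vertices of different tests are nonadjacent.

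The rails, the vertices of type $g$, and the vertices of type $h$ form three independent sets. A clique containing a helper lies within one anchor. So the graph of $\Sigma$ is $K_4$-free. It is also $4$-colorable: give the three independent sets one color each, and color the helpers of each anchor with the three colors not used on its triple.

Let $G^*$ be the graph given by Lemma~\ref{lem:force}. It is $K_4$-free and comes with a $4$-coloring. In view of~\eqref{eq:chain}, the following three claims prove the theorem.

\medskip\noindent
\emph{Claim 1. If $G^*$ is an outer segment graph, then the arrangement is stretchable.}

By Lemma~\ref{lem:force}, the scheme $\Sigma$ has an outer segment realization. By Lemma~\ref{lem:test}, it satisfies $[r_i,r_j,r_k]=\chi(i,j,k)$ for all $i<j<k$. Apply Lemma~\ref{lem:vectors} to the coefficient vectors of the rails.

\medskip\noindent
\emph{Claim 2. If the arrangement is stretchable, then $G^*$ is a grounded segment graph.}

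It suffices to realize $\Sigma$ by grounded segments. Take a solution of~\eqref{eq:chi}. Multiply all $\sigma_i$ by a small positive number, so that the values $\alpha_i+\sigma_iy$ are strictly increasing in $i$ whenever $0\le y\le m+1$. For a small $\delta>0$, draw the rails as
\[
r_i\colon\quad x=\delta(\alpha_i+\sigma_iy),\qquad 0\le y\le m+1.
\]
They are disjoint, and by~\eqref{eq:det} their signs are given by $\chi$.

Consider test number $\ell$, on a triple $s$. By reflection we may assume that it is not mirrored, so $[s]=-1$. We draw the lines $g_i$ with slope $1$ and the lines $h_i$ with slope $-1$, as follows.
\begin{itemize}
\item Draw $g_3$ and $h_1$ through the point $V_1$ of $s_2$ at height $\ell$.
\item Draw $h_2$ through $V_2=g_3\cap s_3$, and $g_2$ through $V_6=h_1\cap s_1$.
\item Draw $g_1$ through $V_5=h_2\cap s_1$, and $h_3$ through $V_3=g_2\cap s_3$.
\end{itemize}
Magnify the picture by $1/\delta$ about $V_1$ and let $\delta\to0$. The rails tend to distinct vertical lines. Say that $s_1,s_2,s_3$ tend to $x=-a,0,b$, where $a,b>0$. Then $V_1,\dots,V_6$ tend to
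\[
(0,0),\ \ (b,b),\ \ (b,2a+b),\ \ (0,2a+2b),\ \ (-a,a+2b),\ \ (-a,a).
\]
The remaining crossings $g_1\cap h_1$, $g_2\cap h_2$, $g_3\cap h_3$ have limiting abscissae $-a-b$, $b-a$, $a+b$. For small $\delta$, they lie left of $s_1$, between $s_1$ and $s_3$, and right of $s_3$, respectively. Thus all orders required by the test lists hold, except for those within the six triple points of the limit picture. Fix $\delta$ small enough for all tests.

The $g_i$ are parallel, so $\lambda_g(V_6)=\lambda_g(V_3)$. Likewise $\lambda_h(V_2)=\lambda_h(V_5)$. Equation~\eqref{eq:hex} now gives $\lambda_s(V_4)=\lambda_s(V_1)$. Since $[s]=-1$, Lemma~\ref{lem:ratio} shows that the point of $s_2$ at the height of $V_4$ has a larger value of $\lambda_s$. Hence $V_4=g_1\cap h_3$ lies strictly left of $s_2$.

We use this slack to resolve the other five triple points. Repeat the construction with $V_1$ slightly right of $s_2$. Draw $h_2$ slightly below $g_3\cap s_3$, and $g_2$ slightly above $h_1\cap s_1$. Draw $g_1$ slightly below $h_2\cap s_1$, and $h_3$ slightly above $g_2\cap s_3$. If these changes are small, then $V_4$ stays left of $s_2$, and we obtain
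\[
\begin{array}{c|ccc}
&s_1&s_2&s_3\\\hline
\text{just to the left}&g_2\cap h_1&g_1\cap h_3&g_3\cap h_2\\
\text{just to the right}&g_1\cap h_2&g_3\cap h_1&g_2\cap h_3
\end{array}
\]
These are the positions required by the lists.

Extend the six lines down to the axis and add the two anchors by Lemma~\ref{lem:anchorbuild}. The required orders are strict, so they survive a small enough perturbation. End each $g_i$ and $h_i$ just after its last listed crossing. The helpers lie within $O(\delta)$ of $(\pm\ell,0)$. All new segments of the test lie within $O(\delta)$ of the polygonal path through $(-\ell,0),(0,\ell),(\ell,0)$. These paths are disjoint for different $\ell$. So there are no unwanted intersections, the ground order is correct, and each rail passes through the tests in the order $1,\dots,m$. This realizes $\Sigma$.

\medskip\noindent
\emph{Claim 3. A monotone grounded $1$-string representation of $G^*$ can always be computed in polynomial time.}

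Take the vertical rails $x=\delta i$, with $\delta$ a small rational multiple of $1/n$. Draw all tests and anchors as above, but without any perturbation. The hexagons then close exactly, and all coordinates are rationals of polynomial size. This picture differs from a realization of $\Sigma$ only at triple points and shared bases. In small disjoint neighborhoods of these points, bend the curves into the local patterns described in Claim~2 and Lemma~\ref{lem:anchorbuild}, keeping them monotone. If a crossing $g_i\cap h_i$ happens to lie on a rail, move it to either side; the lists allow both. This realizes $\Sigma$ by monotone grounded $1$-strings, and Lemma~\ref{lem:force} finishes the proof.
\end{proof}

Since non-stretchable simple arrangements exist~\cite{Ringel}, Claims~1 and~3 also show that the equivalence in Theorem~\ref{thm:easy} fails for $K_4$-free graphs.

\section{Triangle-Free Graphs}\label{sec:free}

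We consider words with distinct letters from $\{1,\dots,n\}$. A \emph{descent} is a pair of consecutive letters $ji$ with $j>i$. A \emph{schedule} is a sequence of words $\omega_0,\dots,\omega_T=12\cdots n$ in which every step either inserts a missing letter or swaps the two letters of a descent. Its \emph{graph} has an edge for each swapped pair.

Every pair that is out of order in some word is swapped later. So if the graph is triangle-free, no word contains three letters in decreasing order. In particular, the descents of a word are disjoint.

\begin{lemma}\label{lem:front}
Consider a schedule with a triangle-free graph, and let $ji$ be a descent of $\omega_0$. The first step that destroys the consecutive pair $ji$ either swaps $j$ with $i$ or inserts a letter between them. This step can be moved to the front of the schedule without changing its first word, length or graph.
\end{lemma}
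\begin{proof}
The only other ways to destroy the pair are to swap $j$ with a larger left neighbor, or $i$ with a smaller right neighbor. Both require three letters in decreasing order.

Suppose that the step leads from $\omega_k$ to $\omega_{k+1}$, replacing $ji$ by $ij$ or by $jei$. Make the same replacement in $\omega_0,\dots,\omega_k$, obtaining $\omega'_0,\dots,\omega'_k=\omega_{k+1}$. The first $k$ steps do not swap $i$ or $j$ and insert nothing between them, so they remain valid. The required schedule is $\omega_0,\omega'_0,\dots,\omega'_k,\omega_{k+2},\dots,\omega_T$.
\end{proof}

Fix real numbers $b_1<\dots<b_n$. We regard letter $i$ as a particle on a line. Once launched, it moves forever with velocity $b_i$.

\begin{lemma}\label{lem:particles}
Let $\omega_0,\dots,\omega_T$ be a schedule with a triangle-free graph. Suppose that at time $\tau$ the particles of $\omega_0$ have distinct positions, in the order $\omega_0$. Then the other particles can be launched at times at least $\tau$ so that, from time $\tau$ on, exactly the swapped pairs meet.
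\end{lemma}
\begin{proof}
We use induction on $T$. If $T=0$, the particles are sorted by velocity and never meet.

Suppose that the first step is an insertion, or that Lemma~\ref{lem:front} moves an insertion to the front. Launch that particle at time $\tau$, anywhere in the appropriate open gap, and apply induction.

Otherwise $\omega_0$ has a descent, and every descent of $\omega_0$ is first destroyed by its own swap. The particles of a descent approach each other. Let all particles move until the first time $\tau'$ at which some of them meet. Neighbors that meet must form a descent, and descents are disjoint. So the pairs meeting at time $\tau'$ are disjoint descents of $\omega_0$.

Move their swaps to the front, one after another, by Lemma~\ref{lem:front}. Moving one of them does not change which step first destroys another. Shortly after $\tau'$, the particles have distinct positions, in the order of the word reached after these swaps. Apply induction to the rest of the schedule.
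\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
\emph{Item 1.} $(\Rightarrow)$ Extend the segments slightly. Now any two intersecting segments cross properly unless they share a base. At most two segments share any base, and a small perturbation of one makes these two cross properly too. The result is a representation by monotone grounded $1$-strings.

$(\Leftarrow)$ Number the strings by their bases from left to right. Sweep a horizontal line downward, recording the order in which it meets the strings. An upper endpoint inserts a letter. A crossing involves only two strings, as $G$ is triangle-free. It puts them into their ground order, since they never meet again. Simultaneous events can be handled in any order. We obtain a schedule that starts with the empty word and has graph $G$.

Let $b_1<\dots<b_n$ be the desired bases. Lemma~\ref{lem:particles}, with $\tau=1$, gives trajectories
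\[
x=x_i+b_it,\qquad t\ge\tau_i\ge1,
\]
whose intersection graph is $G$. With the time axis pointing down, these are downward rays. As in~\cite{CFMTV}, the projective map $(x,t)\mapsto(x/t,1/t)$ turns them into the segments $x=b_i+x_iy$, $0<y\le1/\tau_i$. Adding the distinct bases $(b_i,0)$ creates no intersection.

\emph{Item 2.} Take $b_i=i$. The order in which line $i$ meets lines $j$ and $k$ is determined by the sign of
\[
(k-j)x_i+(i-k)x_j+(j-i)x_k.
\]
Require all these forms to keep their signs, writing the conditions as $\ge1$, $\le-1$ or $=0$. This linear system is feasible by scaling, and its coefficients are integers of absolute value at most $n$. By Cramer's rule, it has a rational solution whose numerators and common denominator have $O(n\log n)$ bits. Clear the denominator and multiply by $2\cdot n!$. All crossing times $(x_i-x_j)/(j-i)$ are now even integers with $O(n\log n)$ bits. On each new line, start the ray at an odd integer time, adjacent to a crossing time, so that it meets the same supporting lines as before. Two rays intersect exactly when each meets the line of the other, so the graph is unchanged.

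This representation has polynomial size and can be verified in polynomial time. By~\eqref{eq:chain}, it certifies that $G$ is a grounded segment graph.
\end{proof}

\end{document}
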